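# Compact embeddings of Hajłasz–Sobolev, Besov and Triebel–Lizorkin spaces: a characterization without doubling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alvarado, Górka and Słabuszewski gave a sufficient condition for compactness of $M^{\alpha,p}(X)\hookrightarrow L^p(X)$ and proved it necessary under a doubling-type hypothesis. We give a condition that is necessary and sufficient on every quasi-metric measure space, and we show that it is strictly weaker than theirs. The equivalence holds on a larger range of exponents, which we prove is sharp. We also characterize compact embeddings into $L^t$ for $p<t<\infty$, including critical exponents and spaces of infinite measure.

## 1. Introduction

### Setting

As in [AGS], $(X,d,\mu)$ is a quasi-metric space with a Borel measure for which all balls $B(x,r)=\{y:d(x,y)<r\}$ are measurable and have positive finite measure. Such a space is separable [AGS, Proposition 3.2].

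Fix $x_0\in X$. By $x\to\infty$ we mean $d(x_0,x)\to\infty$; conditions involving this limit are vacuous if $X$ is bounded. Put
$$A^r=\bigcup_{a\in A}B(a,r),\qquad h(r)=\inf_{x\in X}\mu(B(x,r)).$$
If $A^r$ is not measurable, which cannot happen for a metric, $\mu(A^r)$ denotes its outer measure.

Let $0<\alpha,p<\infty$ and $0<q\le\infty$. Nonnegative measurable functions $(g_k)_{k\in\mathbb Z}$ form a *fractional gradient* of $u$ if, for $x,y$ outside a null set,
$$|u(x)-u(y)|\le d(x,y)^\alpha\,(g_k(x)+g_k(y))\quad\text{whenever }2^{-k-1}\le d(x,y)<2^{-k}.$$
The Triebel–Lizorkin space $M^\alpha_{p,q}$ and the Besov space $N^\alpha_{p,q}$ of [KYZ] have the respective quasi-norms
$$\|u\|_p+\inf\|(g_k)\|_{L^p(\ell^q)},\qquad \|u\|_p+\inf\|(g_k)\|_{\ell^q(L^p)}.$$
The Hajłasz–Sobolev space is $M^{\alpha,p}=M^\alpha_{p,\infty}$. Throughout, $F$ denotes $M^\alpha_{p,q}$ or $N^\alpha_{p,q}$.

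### Previous results

After work of Kałamajska [K] and Björn–Kałamajska [BK], Górka and Słabuszewski [GS] proved that $M^{\alpha,p}\hookrightarrow L^p$ is compact on totally bounded metric measure spaces. The best results I know are those of Alvarado, Górka and Słabuszewski [AGS]:

* $F\hookrightarrow L^p(\mu)$ is compact if $\mu$ is *integrable*, meaning that $\int_X\mu(B(x,r))^{-1}d\mu(x)<\infty$ for all $r>0$ (Theorem 1.1 there). Their Theorem 6.2 gives a weaker sufficient condition and allows targets $L^p(\nu)$ with $\nu\le C\mu$.
* Under a doubling condition whose constant may depend on the radius, compactness is equivalent to integrability and to total boundedness (Theorem 1.2).
* For $t<p$, compactness into $L^t(\mu)$ is equivalent to $\mu(X)<\infty$ (Theorem 1.3).
* If $\mu(X)<\infty$ and $h(r)\ge cr^s$ for $r\le1$, then compactness holds strictly below the Sobolev exponent (Theorem 1.4).

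Their necessity statements require that $\alpha$ not exceed the smoothness index $\operatorname{ind}(X,d)$. Equality is allowed only if $q=\infty$ and the index is attained. Dymek [D] extended this theory to variable exponents, again with necessity only under additional assumptions.

*Continuous* embeddings with $t>p$ are governed by lower bounds for $h$; see [AGH, AYY, ADGK, MO] and the recent paper of Martín [M].

### Results

Call $\beta>0$ a *metric exponent* if $d^\beta$ is comparable to a metric. Every $\beta<\operatorname{ind}(X,d)$ is one, and so is the index itself if it is finite and attained [AGS, Lemma 2.1]. Put
$$\alpha_*=\beta\max\{1,1/p\}.$$

**Definition.** $F$ is *strictly admissible* if $\alpha<\alpha_*$ for some metric exponent $\beta$. It is *admissible* if it is strictly admissible, or if $\alpha=\alpha_*$ for some metric exponent and one of the following holds:

* $F=N^\alpha_{p,\infty}$;
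* $F=M^\alpha_{p,\infty}$ and $p\ge1$.

This contains the range of [AGS]. For $p<1$ it raises the bound on $\alpha$ by the factor $1/p$.

**Theorem 1.** *Let $\nu\le C\mu$ be a measure. Consider the expansion condition:*

> **(E)** *For every $r>0$ and every sequence of pairwise disjoint, nonempty, bounded measurable sets $A_n$,*
> $$\frac{\nu(A_n)}{\mu(A_n^r)}\longrightarrow0 .$$

*If* (E) *holds, then $F\hookrightarrow L^p(\nu)$ is compact for every $F$. Conversely, if $F\hookrightarrow L^p(\nu)$ is compact for one admissible $F$, then* (E) *holds.*

In particular, on every space, compactness is independent of the admissible parameters $\alpha,p,q$.

**Theorem 2.** *Let $F$ be admissible.*

(a) *For $0<t<p$, the embedding $F\hookrightarrow L^t(\mu)$ is bounded if and only if it is compact, if and only if $\mu(X)<\infty$.*

(b) *Let $p<t<\infty$. If $F$ is a Besov space, assume that it is strictly admissible. Put*
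$$\sigma=\frac1p-\frac1t,\qquad \varepsilon(r)=r^{-\alpha}h(r)^{-\sigma}\in(0,\infty].$$
*Let $1/w=1/t-1/q$ if $F=N^\alpha_{p,q}$ with $q>t$, and let $w=\infty$ otherwise. Then $F\hookrightarrow L^t(\mu)$ is bounded if and only if*
$$\varepsilon\in L^w\big((0,1),dr/r\big).\tag{V}$$
*It is compact if and only if* (V) *holds, $\varepsilon(r)\to0$ as $r\to0$, and*
$$\mu(B(x,r))\to\infty\ \text{ as }x\to\infty,\ \text{ for every }r>0.\tag{G}$$

*The conditions on $\mu$ in* (a) *and* (b) *are sufficient without any admissibility assumption.*

For example, let $M^{\alpha,p}$ be admissible and $s>\alpha p$. Then the critical embedding $M^{\alpha,p}\hookrightarrow L^{sp/(s-\alpha p)}$ is compact exactly when $h(r)/r^s\to\infty$ as $r\to0$ and (G) holds.

**Theorem 3 (the range is sharp).** *Fix $\beta>0$, and suppose that $F$ does not satisfy the admissibility conditions with this $\beta$. Then $F=\{0\}$ on $(\mathbb R,|x-y|^{1/\beta},dx)$. Hence all its embeddings are compact, although the measure is infinite and both* (E)*, with $\nu=\mu$, and* (G) *fail.*

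**What is new.** The main new result is Theorem 1. Section 6 shows that (E) is strictly weaker than the hypothesis of [AGS, Theorem 6.2], and reduces (E) to simpler tests in two common situations. Also new, to my knowledge, are the sharp range of exponents, the compactness criterion in Theorem 2(b), and the necessity of (V) when $w<\infty$.

Theorem 2(a) is new only in its range. I claim no novelty for the sufficiency of (V) for boundedness, whose proof uses the oscillation method of [MO, M]. Theorem 2(b) omits the Besov endpoint; the remark ending Section 4 explains why.

Testing embeddings on sets follows Maz'ya's isoperimetric approach [Ma]. The nested balls in Section 4 adapt the iteration in [AGH, AGS]. Triviality results related to Theorem 3 appear in [GKZ].

## 2. Preliminaries

**Reduction to metrics.** Let $\varrho\approx d^\beta$ be a metric. A fractional gradient $(g_k)$ for $(d,\alpha)$ gives one for $(\varrho,\alpha/\beta)$, namely
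$$\tilde g_l=C\max\{g_k:|\beta k-l|\le C\},$$
and the same construction works in the other direction. Each maximum has boundedly many terms, and each $g_k$ is used boundedly often. So the two spaces coincide, with equivalent quasi-norms.

Balls and neighbourhoods of $d$-radius $r$ lie between those of $\varrho$-radii $cr^\beta$ and $Cr^\beta$. Hence the conditions in the theorems are unchanged. **From now on $d$ is a metric and $\beta=1$.**

We write $\bar p=\min\{1,p\}=1/\alpha_*$. For $\eta,s>0$, $0<q\le\infty$ and $a_j\ge0$ we have
$$\Big\|\Big(\sum_j(2^{-\eta|k-j|}a_j)^s\Big)^{1/s}\Big\|_{\ell^q_k}\le C\|a\|_{\ell^q}.\tag{1}$$
Indeed, the inner expression is at most $C\sup_j2^{-\eta|k-j|/2}a_j$. Bound this supremum by the $\ell^q$-norm in $j$, and then sum in $k$.

Let $U$ be the unit ball of $F$. For each $u\in U$ fix a fractional gradient of mixed norm at most $2$, and put
$$H_k=\sup_{j\ge k}2^{(k-j)\alpha}g_j,\qquad G_k=2^{-k\alpha}H_k .$$
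Since $\|H_k\|_p^p\le\sum_{j\ge k}2^{(k-j)\alpha p}\|g_j\|_p^p$, we have
$$\|H_k\|_p\le C,\qquad \|G_k\|_p\le C2^{-k\alpha}.\tag{2}$$
Outside a null set $Z$, all $G_k$ are finite and
$$|u(x)-u(y)|\le G_k(x)+G_k(y)\quad\text{whenever }d(x,y)<2^{-k}.\tag{3}$$
Moreover, using (1) in the Besov case,
$$\begin{cases}H_k\le g:=\sup_jg_j\ \text{ and }\ \|g\|_p\le2, &F=M^\alpha_{p,q},\\[2pt] \big\|(\|H_k\|_p)_k\big\|_{\ell^q}\le C, &F=N^\alpha_{p,q}.\end{cases}\tag{4}$$

Call a sequence of measurable sets $E_n$ *vanishing* if $1_{E_n}\to0$ $\mu$-a.e. Examples are disjoint sequences, the sets $X\setminus B(x_0,n)$, and sequences with $\sum\mu(E_n)<\infty$.

**Lemma 4.** *Let $\nu\le C\mu$ and $0<t<\infty$, and suppose that $U$ is bounded in $L^t(\nu)$. Put*
$$T(E)=\sup_{u\in U}\int_E|u|^t\,d\nu .$$
*Then $F\hookrightarrow L^t(\nu)$ is compact if and only if $T(E_n)\to0$ for every vanishing sequence.*

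*Proof.* Necessity follows by applying dominated convergence to the members of a finite net of $U$.

For sufficiency we first prove compactness in measure, as in [AGS, Theorem 6.1]. Fix a ball $B$ and $\delta>0$. By (2) there are $k$ and $\Lambda$ such that, for all $u\in U$, the set
$$Y_u=Z\cup\{G_k>\delta\}\cup\{|u|>\Lambda\}$$
has measure less than $\delta$. By separability there are disjoint Borel sets $P_1,\dots,P_N\subset B$ of diameter less than $2^{-k}$ with $\mu(B\setminus\bigcup P_i)<\delta$.

By (3), $u$ oscillates by at most $2\delta$ on $P_i\setminus Y_u$. So, off a subset of $B$ of measure less than $2\delta$, $u$ is within $3\delta$ of one of the finitely many functions $\sum c_i1_{P_i}$ with $c_i\in\delta\mathbb Z\cap[-\Lambda,\Lambda]$. Thus $U$ is totally bounded for convergence in measure on each ball. By a diagonal argument, every sequence in $U$ has a subsequence $u_j$ converging a.e. to a finite function $u$.

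The sets $E_n=(X\setminus B(x_0,n))\cup\bigcup_{j\ge n}\{|u_j-u|>1\}$ form a vanishing sequence. Bounded convergence on $X\setminus E_n$ and Fatou's lemma on $E_n$ give
$$\limsup_{j\to\infty}\int|u_j-u|^t\,d\nu\le C\,T(E_n).$$
Now let $n\to\infty$. ∎

The next lemma is the source of the larger range. For $p<1$ it replaces Hölder bump functions by indicators of sets with thin boundary, a device familiar from non-doubling harmonic analysis.

**Lemma 5.** *Let $F$ be admissible, $A$ a nonempty bounded set, $j\ge0$ an integer, $r=2^{-j}$ and $V=\mu(A^r)$. There is a Borel function $\phi$ with*
$$1_A\le\phi\le1_{A^r},\qquad \|\phi\|_F\le C2^{j\alpha}V^{1/p}.$$
*It has a fractional gradient satisfying*
$$\|g_k\|_p\le C2^{-\eta|k-j|}\,2^{j\alpha}V^{1/p},\qquad \eta=\min\{\alpha,\alpha_*-\alpha\}.\tag{5}$$
*The constants depend only on $\alpha,p,q$.*

*Proof.* Let $f=\operatorname{dist}(\cdot,A)$. Any $\phi$ with $0\le\phi\le1_{A^r}$ satisfies $\|\phi\|_p\le V^{1/p}$, so only the gradient needs estimating. Note that $\eta=0$ occurs only when $q=\infty$.

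*Case $p\ge1$.* Take $\phi=(1-f/r)_+$. Then
$$|\phi(x)-\phi(y)|\le\min\{1,d(x,y)/r\}\,\big(1_{A^r}(x)+1_{A^r}(y)\big).$$
Since $\alpha\le1$, we may take $g_k=2^{(k+1)\alpha}1_{A^r}$ for $k<j$ and $g_k=2^{j-k(1-\alpha)}1_{A^r}$ for $k\ge j$. This gives (5). The two mixed norms of this sequence are equal, and the bound for $\|\phi\|_F$ follows.

*Case $p<1$.* The image of $\mu|_{A^r}$ under $f$ is a measure $m$ of mass $V$ on $\mathbb R$. By the weak $(1,1)$ inequality, its centred maximal function exceeds $6V/r$ on a set of length at most $r/2$. So there is $\tau\in(0,r)$ with
$$m((\tau-s,\tau+s))\le12Vs/r\quad\text{for all }s>0.$$
Take $\phi=1_{\{f<\tau\}}$ and put $S_k=\{\tau-2^{-k}<f<\tau\}\subset A^r$.

If $\phi(x)=1$, $\phi(y)=0$ and $d(x,y)<2^{-k}$, then $x\in S_k$. Hence $g_k=2^{(k+1)\alpha}1_{S_k}$ is a fractional gradient of $\phi$. Since $\mu(S_k)\le12V\min\{1,2^{j-k}\}$, we obtain (5), and with it the Besov bound.

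If $F=M^\alpha_{p,q}$, admissibility gives $\eta>0$. At each point, the nonzero values $g_k(x)$ are distinct terms of a geometric progression. Therefore
$$\|(g_k(x))\|_{\ell^q}\le C\sup_kg_k(x)\le C\|(g_k(x))\|_{\ell^p}.$$
By (5), $\|(g_k)\|^p_{L^p(\ell^q)}\le C\sum_k\|g_k\|_p^p\le C2^{j\alpha p}V$. ∎

## 3. Proof of Theorem 1

For a measurable set $E$, define
$$e_r(E)=\sup\Big\{\frac{\nu(A)}{\mu(A^r)}:\ A\subset E\text{ nonempty, bounded, measurable}\Big\},$$
with $e_r(\emptyset)=0$. By exhaustion, $\nu(A)\le e_r(E)\mu(A^r)$ for all measurable $A\subset E$.

**Lemma 6.** *Condition* (E) *implies that $e_r(E_n)\to0$ for every $r>0$ and every vanishing sequence $(E_n)$.*

*Proof.* Replacing $E_n$ by $\bigcup_{i\ge n}E_i$, we may assume that $E_n$ decreases to a null set. If the claim fails, there is $c>0$ with $e_r(E_n)>c$ for all $n$.

Given $n_i$, choose a bounded $A\subset E_{n_i}$ with $\nu(A)>c\mu(A^r)$. Since $\nu(A)<\infty$, for a sufficiently large $n_{i+1}>n_i$ the set $A_i=A\setminus E_{n_{i+1}}$ satisfies
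$$\nu(A_i)>c\mu(A^r)\ge c\mu(A_i^r).$$
The sets $A_i\subset E_{n_i}\setminus E_{n_{i+1}}$ are pairwise disjoint, which contradicts (E). ∎

**Sufficiency.** Let $u\in U$ and $r=2^{-k}$ with $k\ge0$, and let $E$ be measurable. For $s>0$ put
$$A_s=\{x\in E\setminus Z:\ |u(x)|-G_k(x)>s\}.$$
If $y\in A_s^r\setminus Z$, choose $x\in A_s$ with $d(x,y)<r$. By (3),
$$|u(y)|+G_k(y)\ge|u(x)|-G_k(x)>s.$$
Consequently $\nu(A_s)\le e_r(E)\,\mu(\{|u|+G_k>s\})$. Integrating against $ps^{p-1}ds$ gives
$$\int_E(|u|-G_k)_+^p\,d\nu\le e_r(E)\int_X(|u|+G_k)^p\,d\mu .$$
Now use $|u|\le(|u|-G_k)_+ +G_k$, the bound $\nu\le C\mu$, and (2). With $T$ as in Lemma 4 for $t=p$, we get
$$T(E)\le C\big(e_r(E)+r^{\alpha p}\big),$$
where $C$ does not depend on $E$ or $r$.

For a vanishing sequence, Lemma 6 now gives $\limsup_nT(E_n)\le Cr^{\alpha p}$. Let $r\to0$ and apply Lemma 4.

**Necessity.** By monotonicity in $r$, it suffices to treat $r=2^{-j}$ with $j\ge0$. Let $\phi_n$ be the function that Lemma 5 assigns to $A_n$. Then
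$$\nu(A_n)=\int_{A_n}\phi_n^p\,d\nu\le T(A_n)\|\phi_n\|_F^p\le Cr^{-\alpha p}\,T(A_n)\,\mu(A_n^r).$$
Disjoint sequences are vanishing, so $T(A_n)\to0$ by Lemma 4. This proves (E). ∎

## 4. Proof of Theorem 2

In this section $\nu=\mu$.

### Part (a)

If $\mu(X)<\infty$, Hölder's inequality gives $T(E)\le\mu(E)^{1-t/p}$, and Lemma 4 gives compactness.

Conversely, suppose that the embedding is bounded. Put $\gamma=1/t-1/p>0$ and $L=2^{\alpha/\gamma}$. For $R>0$ let $B_j=B(x_0,R+1-2^{-j})$.

The numbers $\mu(B_j)$ are bounded, so there is a least $j\ge0$ with $\mu(B_{j+1})\le L\mu(B_j)$. By minimality, $\mu(B_j)\ge L^j\mu(B_0)$. The $2^{-j-1}$-neighbourhood of $B_j$ lies in $B_{j+1}$, so Lemma 5 gives $\mu(B_j)^{1/t}\le C2^{j\alpha}\mu(B_j)^{1/p}$. Hence
$$2^{j\alpha}\mu(B(x_0,R))^\gamma\le\mu(B_j)^\gamma\le C2^{j\alpha}.$$
Since $C$ does not depend on $R$, we get $\mu(X)<\infty$. ∎

### Part (b): sufficiency

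Put $\varepsilon_k=\varepsilon(2^{-k})$ for $k\ge0$. Because $h$ is monotone, (V) is equivalent to $(\varepsilon_k)\in\ell^w$, and $\varepsilon(r)\to0$ is equivalent to $\varepsilon_k\to0$.

Assume (V). Then $\delta_k:=h(2^{-k})/3$ is positive. Let $f^*(m)=\inf\{s\ge0:\mu(\{|f|>s\})\le m\}$ be the decreasing rearrangement, and recall that $f^*(m)\le m^{-1/p}\|f\|_p$. Fix $u\in U$ and put $D(m)=u^*(m)-u^*(2m)$.

*Step 1: an oscillation inequality.* Let $0<m<\delta_k$. The set
$$Z\cup\{|u|>u^*(2m)\}\cup\{G_k>G_k^*(m)\}$$
has measure at most $3m<h(2^{-k})$. So every ball of radius $2^{-k}$ contains a point outside it. By (3),
$$|u(x)|\le u^*(2m)+G_k^*(m)+G_k(x)\quad\text{for }x\notin Z.$$
Taking rearrangements,
$$D(m)\le2G_k^*(m)\qquad(0<m<\delta_k).\tag{6}$$

*Step 2: boundedness.* By (2) and (6), $D(m)=0$ for $m<\inf_k\delta_k$. On $(\delta_{k+1},\delta_k)$ we have $(H_k^*)^{t-p}\le\delta_{k+1}^{-\sigma t}\|H_k\|_p^{t-p}$. Hence, for $K\ge0$,
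$$\int_0^{\delta_K}D^t\,dm\le C\sum_{k\ge K}\varepsilon_{k+1}^t\|H_k\|_p^{t-p}\int_{\delta_{k+1}}^{\delta_k}(H_k^*)^p\,dm\le C\|(\varepsilon_k)_{k>K}\|_{\ell^w}^t .$$
The last inequality follows from (4). For $M^\alpha_{p,q}$, use $H_k^*\le g^*$ and the disjointness of the intervals. For $N^\alpha_{p,q}$, bound each integral by $\|H_k\|_p^p$ and apply Hölder's inequality, or $\ell^q\subset\ell^t$ if $q\le t$.

For $m<\delta_K$, telescoping gives
$$u^*(m)-u^*(\delta_K)\le\sum_{i\ge0}\big(D1_{(0,\delta_K)}\big)(2^im).$$
The $i$-th term has $L^t$ quasi-norm $2^{-i/t}\|D\|_{L^t(0,\delta_K)}$. Also $u^*(\delta_K)\le\Lambda_K:=\delta_K^{-1/p}$. Summing the geometric series, we obtain
$$\big\|(|u|-\Lambda_K)_+\big\|_t\le C\|(\varepsilon_k)_{k>K}\|_{\ell^w}.\tag{7}$$
Since $\min\{|u|,\Lambda_K\}^t\le\Lambda_K^{t-p}|u|^p$, the embedding is bounded.

*Step 3: compactness.* Assume also that $\varepsilon_k\to0$ and that (G) holds. Then the right side of (7) tends to $0$ as $K\to\infty$. For $s>0$ and measurable $E$,
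$$\int_E|u|^t\,d\mu\le s^{t-p}+C\Lambda_K^t\,\mu(E\cap\{|u|>s\})+C\big\|(|u|-\Lambda_K)_+\big\|_t^t .$$
By Lemma 4, it is therefore enough to prove that
$$\sup_{u\in U}\mu(E_n\cap\{|u|>s\})\to0\tag{8}$$
for each $s>0$ and each vanishing sequence.

Fix $k\ge0$. By (2), $\mu(\{|u|+G_k>s/2\})\le Cs^{-p}$. By (G) there is $R$, independent of $u$, such that $\mu(B(x,2^{-k}))>Cs^{-p}$ for all $x\notin B(x_0,R)$. Each such ball contains a point $y\notin Z$ with $|u(y)|+G_k(y)\le s/2$. By (3), $|u|\le s/2+G_k$ a.e. outside $B(x_0,R)$. Thus
$$\mu(E_n\cap\{|u|>s\})\le\mu(E_n\cap B(x_0,R))+C2^{-k\alpha p}s^{-p}.$$
Let $n\to\infty$ and then $k\to\infty$. This proves (8).

### Part (b): necessity

Suppose that the embedding is bounded, and put $L=2^{(\alpha+1)/\sigma}$. Call $(A,j)$ a *good pair* if $A$ is a ball, $j\ge0$ is an integer, and $\mu(A^{2^{-j}})\le L\mu(A)$. Define
$$b(A,j)=2^{-j\alpha}\mu(A)^{-\sigma},\qquad b_j=\sup\{b(A,j):(A,j)\text{ is good}\},$$
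with $\sup\emptyset=0$.

For a good pair, take $\phi$ from Lemma 5 and put $\psi_{A,j}=2^{-j\alpha}\mu(A)^{-1/p}\phi$. Then $\|\psi_{A,j}\|_F\le C$, and so
$$b(A,j)^t=\int_A\psi_{A,j}^t\,d\mu\le C\,T(A).\tag{9}$$

*Step 1: every ball contains a good pair.* Fix $x\in X$ and $k\ge0$. For $i\ge k+1$ let $B_i=B(x,2^{-k-1}+2^{-i})$. These balls decrease, starting from $B_{k+1}=B(x,2^{-k})$, and their measures have a positive lower bound. So there is a least $j\ge k+2$ with $\mu(B_{j-1})\le L\mu(B_j)$.

The pair $(B_j,j)$ is good, because the $2^{-j}$-neighbourhood of $B_j$ lies in $B_{j-1}$. By minimality, $\mu(B_j)\le L^{-(j-k-2)}\mu(B(x,2^{-k}))$. Since $L^\sigma=2^{\alpha+1}$, this gives
$$2^{-k\alpha}\mu(B(x,2^{-k}))^{-\sigma}\le4^{\alpha+1}\,2^{k-j}\,b(B_j,j).\tag{10}$$
In particular,
$$\varepsilon_k\le C\sup_{j\ge k}2^{k-j}b_j.\tag{11}$$
By (9), the sequence $(b_j)$ is bounded. This proves (V) when $w=\infty$.

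*Step 2: the case $w<\infty$.* Here $F=N^\alpha_{p,q}$ with $q>t$, and $\eta>0$ in (5). By (1) and (11), it suffices to show that $(b_j)\in\ell^w$.

Take a nonempty finite set $J$ of indices and good pairs $(A_j,j)$, $j\in J$. Write $a_j=b(A_j,j)$. We must bound $\sum_Ja_j^w$ independently of these choices.

Define the integer $i(j)$ by $2^{i(j)}\le\mu(A_j)<2^{i(j)+1}$. Let $J'$ consist of the least element of each fibre of the map $i$. If $j'\in J'$ and $i(j)=i(j')$, then $a_j\le2^\sigma2^{-(j-j')\alpha}a_{j'}$. Hence
$$\sum_Ja_j^w\le CS,\qquad\text{where } S=\sum_{J'}a_j^w.$$

Put $c_j=a_j^{w/q}$, so that $c_j=1$ if $q=\infty$, and let $u=\sum_{J'}c_j\psi_{A_j,j}$. We have $\|\psi_{A_j,j}\|_p\le C2^{-j\alpha}$. By (5), $\psi_{A_j,j}$ has a fractional gradient whose $k$-th term has $L^p$ quasi-norm at most $C2^{-\eta|k-j|}$. Adding these gradients and applying (1) with $s=\bar p$, we get
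$$\|u\|_F\le C\|c\|_{\ell^q}=CS^{1/q}.$$

On the other hand, $u^*\ge c_j2^{-j\alpha}\mu(A_j)^{-1/p}$ on the interval $(2^{i(j)-1},2^{i(j)})$. For $j\in J'$ these intervals are disjoint, and each has length at least $\mu(A_j)/4$. Since $t(1+w/q)=w$,
$$\|u\|_t^t\ge\frac14\sum_{J'}(c_ja_j)^t=\frac S4 .$$
Thus $S^{1/t}\le CS^{1/q}$, and so $S\le C$. This proves (V).

*Step 3: compact embeddings.* Suppose that the embedding is compact. By Lemma 4, $T(X\setminus B(x_0,R))\to0$ as $R\to\infty$. Also $T(A)\to0$ as $\mu(A)\to0$, because sets whose measures tend to zero have a vanishing subsequence.

Suppose that good pairs $(A,j)$ with $j\to\infty$ satisfied $b(A,j)\ge c>0$. Then $\mu(A)^\sigma\le2^{-j\alpha}/c\to0$, contradicting (9). So $b_j\to0$, and $\varepsilon_k\to0$ by (11).

Finally, (9) and (10) give
$$2^{-k\alpha}\mu(B(x,2^{-k}))^{-\sigma}\le C\,T(B(x,1))^{1/t}.$$
The right side tends to $0$ as $x\to\infty$, which proves (G). ∎

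**Remark (the Besov endpoint).** At the excluded endpoint, the order of magnitude of ball volumes does not even determine boundedness. Take $[0,1)^n$ with Lebesgue measure, $1<p<n$ and $t=np/(n-p)$. For both the Euclidean metric and the dyadic ultrametric, $\mu(B(x,r))\approx r^n$ when $r\le1$.

For the Euclidean metric, difference quotients give $N^1_{p,\infty}\hookrightarrow W^{1,p}\hookrightarrow L^t$. For the ultrametric, every $\beta$ is a metric exponent, so Theorem 2(b) applies. The embedding then fails, since $\varepsilon\approx1$ and $w=t$.

## 5. Proof of Theorem 3

By the reduction in Section 2, we may take $\beta=1$. For $u\in F$ and $s>0$, put $\omega(s)=\|u(\cdot+s)-u\|_p^{\bar p}$. This function is subadditive. It suffices to prove that $\omega(s)=o(s)$ as $s\to0$. Indeed, then $\omega(s)\le n\,\omega(s/n)\to0$, so $u$ is a.e. constant, and $u\in L^p$ forces $u=0$.

Choose a fractional gradient of finite mixed norm. For $2^{-k-1}\le s<2^{-k}$,
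$$\omega(s)\le2s^{\alpha/\alpha_*}\|g_k\|_p^{\bar p}.$$
This settles the case $\alpha>\alpha_*$. It also settles the case $\alpha=\alpha_*$, $q<\infty$, because then $\|g_k\|_p\to0$. (For $M^\alpha_{p,q}$ this uses dominated convergence.)

The remaining case is $F=M^{1/p}_{p,\infty}$ with $p<1$. Here $g=\sup_kg_k\in L^p$, and
$$f_s(x):=s^{-1}|u(x+s)-u(x)|^p\le g(x)^p+g(x+s)^p\quad\text{a.e.}\tag{12}$$
Let $E$ be the set $\{g\le\Lambda\}$ with the exceptional null set removed. Let $x\in E$ be a density point of $E$, and let $\theta>0$. If $s$ is small and $x+s\in E$, we can join $x$ to $x+s$ by a finite increasing chain in $E$ with steps $\Delta_i\le\theta s$. Then
$$|u(x+s)-u(x)|\le2\Lambda\sum_i\Delta_i^{1/p}\le2\Lambda\,\theta^{1/p-1}s^{1/p}.$$
Hence $f_s1_{E\cap(E-s)}\to0$ a.e. The majorants in (12) converge in $L^1$, so $\int_{E\cap(E-s)}f_s\to0$.

The complement of $E\cap(E-s)$ has measure at most $2\Lambda^{-p}\|g\|_p^p$. By (12), the integral of $f_s$ over it tends to $0$ as $\Lambda\to\infty$, uniformly in $s$. Therefore $\omega(s)/s=\int f_s\to0$.

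Finally, disjoint unit intervals violate (E), and (G) fails by translation invariance. ∎

## 6. Testing the expansion condition

In this section $\nu=\mu$.

Theorem 1 recovers [AGS, Theorem 1.2]. The hypothesis there is that $\mu(B(x,C_d\delta))\le C(\delta)\mu(B(x,\delta))$ for small $\delta$, where $d(x,y)\le C_d\max\{d(x,z),d(z,y)\}$. Since $B(x,\delta)^\delta\subset B(x,C_d\delta)$, condition (E) then forbids infinitely many disjoint $\delta$-balls. So $X$ is totally bounded.

**Proposition 7.** *Let $(X,d,\mu)$ be a metric measure space.*

(a) *The measure $\mu$ is integrable if and only if $\sum_n\mu(A_n)/\mu(A_n^r)<\infty$ for all $r$ and all $(A_n)$ as in* (E)*.*

(b) *If $\mu(X)<\infty$, then* (E) *holds if and only if, for every $r>0$, $\mu(A)/\mu(A^r)\to0$ as $\mu(A)\to0$.*

(c) *If $X$ is geometrically doubling, for instance $X\subset\mathbb R^n$, then* (E) *holds if and only if*
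$$\frac{\mu(B(x,2r))}{\mu(B(x,r))}\to\infty\quad\text{as }x\to\infty,\ \text{ for every }r>0.$$

Thus integrability asks that the ratios in (E) be summable, whereas compactness asks only that they tend to zero.

*Proof.* (a) For $x\in A$ we have $B(x,r)\subset A^r$. Hence $\mu(A)/\mu(A^r)\le\int_A\mu(B(x,r))^{-1}d\mu$, which gives one implication.

Conversely, partition $X$ into countably many nonempty Borel sets $A_n$ of diameter less than $r$. Then $A_n^r\subset B(x,2r)$ for $x\in A_n$, so $\int_X\mu(B(x,2r))^{-1}d\mu\le\sum_n\mu(A_n)/\mu(A_n^r)$.

(b) The measures of disjoint sets tend to $0$, which gives sufficiency. Necessity follows from Lemma 6, since sets whose measures tend to $0$ have a vanishing subsequence.

(c) Necessity follows from $B(x,r)^r\subset B(x,2r)$ and Lemma 6 with $E_n=X\setminus B(x_0,n)$. For sufficiency we use an observation valid in any metric measure space:

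> $(*)$ If for all $r,\theta>0$ there is a totally bounded Borel set $K$ with $e_r(X\setminus K)\le\theta$, then (E) holds.

Indeed, total boundedness gives $c=\inf_{x\in K}\mu(B(x,r))>0$. Hence $\mu(A_n)/\mu(A_n^r)\le\mu(A_n\cap K)/c+\theta$, and $\mu(A_n\cap K)\to0$.

Now choose a ball $K$ outside which $\mu(B(x,r))\le\theta\mu(B(x,2r))$. By geometric doubling, $K$ is totally bounded. Given $A\subset X\setminus K$, take a maximal $r$-separated set $\{x_i\}\subset A$. The balls $B(x_i,r)$ cover $A$. The balls $B(x_i,2r)$ lie in $A^{2r}$ and have overlap at most some $N=N(X)$. So $\mu(A)\le N\theta\mu(A^{2r})$, and $(*)$ applies. ∎

The most general sufficient condition in [AGS], Theorem 6.2, requires among other things the following. For some continuous symmetric quasi-metric $\rho\approx d$ and all small $r$,
$$I(y):=\int_{B_\rho(y,r)}\frac{d\mu(x)}{\mu(B_\rho(x,r))}\longrightarrow0\quad\text{as }y\to\infty.\tag{13}$$

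**Example 8.** *There is a metric measure space satisfying* (E) *on which* (13) *fails for every such $\rho$ and every $r>0$.*

For $n\ge1$, let $S_n$ be the star formed by $N_n=2^{n^3}$ copies of $[0,\infty)$ glued at $0$, with its path metric. Write $|x|$ for the distance to the centre. On $X=\bigsqcup_nS_n$, put
$$d(x,y)=|x|+|y|+|2^n-2^m|\qquad(x\in S_n,\ y\in S_m,\ n\ne m).$$
Give each ray of $S_n$ the measure $e^{(s+n)^2}ds$. All balls have positive finite measure.

*Condition (E) holds.* The set $K_R=\bigcup_n\{x\in S_n:|x|+n\le R\}$ is compact. Shifting outward by $r/2$ along each ray is injective off the null set of centres, and outside $K_R$ it multiplies the density by at least $e^{rR}$. So $e_r(X\setminus K_R)\le e^{-rR}$, and $(*)$ applies.

*Condition (13) fails.* Fix $\rho$ and $r$. Let $W(x)=\mu(B_\rho(x,r))$, and let $\pi$ be the restriction of $\mu\times\mu$ to $\{\rho<r\}$. Let $A=\{x\in S_n:|x|\le n\}$. By the symmetry of $\pi$,
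$$\int_AIW\,d\mu\ge\int_{A\times A}\frac12\Big(\frac{W(y)}{W(x)}+\frac{W(x)}{W(y)}\Big)d\pi\ge\pi(A\times A).$$
Since $\int_AW\,d\mu=\pi(A\times X)$, we get
$$\sup_AI\ge\frac{\pi(A\times A)}{\pi(A\times X)}.$$

For large $n$, $d<2/n$ implies $\rho<r$, and $\rho<r$ implies $d<n$. The first implication gives $\pi(A\times A)\ge(N_n/n)^2$. By the second, a pair in $A\times(X\setminus A)$ with $\rho<r$ lies in the segment $[0,2n]$ of a single ray of $S_n$. Hence
$$\pi\big(A\times(X\setminus A)\big)\le N_n\big(2ne^{9n^2}\big)^2=o\big((N_n/n)^2\big).$$
So $\sup_AI\ge1/2$ for all large $n$, while these sets $A$ tend to infinity. ∎

**Example 9.** *In general* (E) *cannot be tested on balls alone, even if $X$ is bounded.*

Let $X=\bigsqcup_{n\ge1}Q_n$, where $Q_n=(\mathbb R/4\mathbb Z)^n$ carries the supremum metric truncated at $1$ and Haar measure of mass $2^{-n}$. Points of different tori are at distance $1$. Then $Q_n^r=Q_n$ for $r\le1$, so (E) fails.

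Balls of radius greater than $1$ equal $X$. For $r,s\le1$, a ball $B\subset Q_n$ of radius $s$ satisfies
$$\mu(B)=(s/4)^n,\qquad \frac{\mu(B)}{\mu(B^r)}=\Big(\frac s{s+r}\Big)^n\le\min\{s/r,\ (1+r)^{-n}\}.$$
The ratio tends to $0$ as $\mu(B)\to0$. Hence it tends to $0$ along every sequence of pairwise disjoint balls. ∎
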